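\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\G}{\mathbf G_m}
\newcommand{\Ta}{\mathbb T}
\newcommand{\ov}{\overline}

\title[Tate--Shafarevich groups of constant group schemes]{On the finiteness of Tate--Shafarevich groups of constant commutative group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract.} Let $C$ be a smooth geometrically connected curve over a field $k$ finitely generated over $\Q$, and $G$ a commutative $k$-group scheme of finite type. Harari and Szamuely proved that the Tate--Shafarevich group $\Sha^1_C(G)$ is finite if $k$ is a number field or $C$ has a rational point. We give a short proof by Galois cohomology, which includes the case of abelian varieties instead of assuming it. The same method shows that the rational point is unnecessary.}

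\section{Introduction}

Let $k$ be a field finitely generated over $\Q$, let $X$ be a smooth, proper, geometrically connected $k$-curve with function field $K$, and let $C\subset X$ be open and nonempty. Each closed point $c\in C$ gives a completion $K_c\cong k(c)((t))$ of $K$. To a commutative $k$-group scheme $G$ of finite type one attaches the Tate--Shafarevich group
$$\Sha^1_C(G):=\Ker\Big(H^1(K,G)\to\prod_{c}H^1(K_c,G)\Big),$$
where $c$ runs through the closed points of $C$. Here and below a group scheme and its base changes are denoted by the same letter.

Sa\"\i di and Tamagawa (\cite{st}, Theorem 4.1) showed that this group is finite when $G$ is an abelian variety. Starting from their result, Harari and Szamuely (\cite{hs}, Theorem 1.1) obtained:

\begin{theo}\label{main}
For every commutative $k$-group scheme $G$ of finite type, $\Sha^1_C(G)$ is finite provided that
\begin{enumerate}
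\item[(a)] $k$ is a number field, or
\item[(b)] $C(k)\neq\emptyset$.
\end{enumerate}
\end{theo}

Their proof moves to the \'etale cohomology of $C$ and carries out a series of d\'evissages between an abelian variety and a group of multiplicative type. Besides \cite{st}, it calls on Nisnevich's theorem on generically trivial torsors and, in case (a), on finiteness theorems over local fields and on results from the arithmetic duality theory of 1-motives.

The proof in Section 2 uses none of these. Up to a unipotent part, we view $G$ as an extension of a proper, possibly disconnected group $B$ by a torus $T$. Once $T$ is split, a rational point of $G$ has a divisor just as a rational function does, because $B$ contributes no poles. It follows that locally trivial cocycles can be made integral (Lemma \ref{integral}). Applied on the curve, this lemma reduces the theorem to constant classes and settles case (b). Applied again over a ring of integers of $k$, it settles case (a). The group $B$ is handled directly by Kummer theory. The arithmetic results we quote are the Mordell--Weil theorem, the unit and class number theorems, Weil's bounds, and the theorems of Faltings and Zarhin on homomorphisms of abelian varieties.

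In the last section we modify the final step of the proof and obtain a statement which, as far as we know, is new even for tori.

\begin{theo}\label{general}
Theorem \ref{main} holds over every field $k$ finitely generated over $\Q$, without assumption {\rm (a)} or {\rm (b)}.
\end{theo}

The closest earlier work is that of A. and I. Rapinchuk (\cite{rr}, \S\S 2--3) on constant tori over varieties of any dimension, extended by I. Rapinchuk and Roy (\cite{rroy}, \S\S 3--5) to groups of multiplicative type. The plan of splitting the torus, killing the Picard group and comparing units with constants is carried out there by means of adeles, and the last of these steps is already in \cite{hs}. What we add is that properness of $G/T$ is all this plan requires, both over $K$ and over $k$. The use of local points of $C$ in case (a) comes from \cite{hs}. Deriving finiteness from the $\ell$-adic and mod $\ell$ forms of the Tate conjecture is also a known idea: compare (\cite{st}, \S 4), the work of Skorobogatov and Zarhin \cite{sz} on Brauer groups, and Zhang's recent preprint \cite{zhang} on analogues of Theorem \ref{main} in positive characteristic.

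\section{Finiteness for constant group schemes}

This section contains the proof of Theorem \ref{main}. Write $\Gamma_k=\Gal(\bar k|k)$. By the Mordell--Weil theorem we mean its form over finitely generated fields (\cite{lang}, Chapter 6): the rational points of an abelian variety, and hence of any proper commutative group scheme, form a finitely generated group. For a finite Galois extension $F'|F$ with group $\Gamma$ we identify $H^1(\Gamma,G(F'))$ with the kernel of $H^1(F,G)\to H^1(F',G)$. Recall that $H^1(\Gamma,N)$ is finite if $N$ is a finitely generated $\Gamma$-module.

The first two lemmas concern a proper commutative $k$-group scheme $B$. Let $A$ be its identity component and $M$ the torsion subgroup of $B(\bar k)$. We write $\Ta P=\varprojlim P[n]$ for the Tate module of a commutative group $P$, and $\Ta_\ell P$ for its $\ell$-part. Homomorphisms from profinite groups are continuous.

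\begin{lem}\label{tate}
Let $P$ be $\G$ or an abelian variety over $k$. The maps
$$f_n\colon \Ta P\to P[n]\xrightarrow{\,f\,}M\qquad (f\in\Hom_k(P,A),\ n\geq1)$$
form a subgroup $I$ of finite index in $D:=\Hom_{\Gamma_k}(\Ta P,M)$. In particular, $D$ is finite for $P=\G$.
\end{lem}

\begin{proof}
We use two facts:
\begin{enumerate}
\item[(i)] $\Hom_k(P,A)\otimes\Z_\ell\to\Hom_{\Gamma_k}(\Ta_\ell P,\Ta_\ell A)$ is onto for all primes $\ell$;
\item[(ii)] $\Hom_k(P,A)\to\Hom_{\Gamma_k}(P[\ell],A[\ell])$ is onto for almost all $\ell$.
\end{enumerate}
For an abelian variety $P$ they are due to Faltings (\cite{faltings}, \S 3) and Zarhin (see \cite{sz}, Proposition 3.4), respectively. For $P=\G$ we argue as in \cite{kl}. Extend $A$ to an abelian scheme over a normal finitely generated ring with fraction field $k$, and pick a closed point, with residue field $\mathbf F_q$. For $\ell\nmid q$, Frobenius acts on $\Ta_\ell\G$ by $q$, and on $\Ta_\ell A$ with a characteristic polynomial $\chi\in\Z[x]$ independent of $\ell$ whose roots have absolute value $\sqrt q$. Both targets are therefore killed by $\chi(q)\neq0$. This gives (ii), and also (i), since the target in (i) is torsion free and $q$ can be chosen prime to a given $\ell$.

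The relations $f_n=(mf)_{mn}=m\,f_{mn}$ show that $I$ is a divisible subgroup, so $D=I\oplus D'$ for some $D'$. The group $D$ is torsion, each $D[n]=\Hom_{\Gamma_k}(P[n],B[n])$ is finite, and $\Ta_\ell D=\Hom_{\Gamma_k}(\Ta_\ell P,\Ta_\ell A)$. By (i) we have $\Ta_\ell D'=0$, so every primary component of $D'$ is finite. As $B[\ell]=A[\ell]$ for almost all $\ell$, almost all of these components vanish by (ii).
\end{proof}

\begin{lem}\label{proper}
If $C$ has a rational point $c_0$ and all points of $X\setminus C$ are rational, then $\Sha^1_C(B)$ is finite.
\end{lem}

\begin{proof}
For a field $E\supset k$ the group $A(\ov E)$ is divisible, so $B(\ov E)/M=B(\ov E)\otimes\Q$. Taking cohomology gives the Kummer sequence
$$0\to B(E)\otimes\Q/\Z\xrightarrow{\,\delta\,}H^1(E,M)\to H^1(E,B)\to0 .$$
For a closed point $c\in X$ we have $B(K_c)=B(k(c)[[t]])$ by properness. This is the direct sum of $B(k(c))$ and the kernel of reduction, which is divisible by Hensel's lemma. Thus
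\begin{equation}\label{local}
B(K_c)\otimes\Q/\Z=B(k(c))\otimes\Q/\Z,
\end{equation}
and the image of this group under $\delta$ consists of unramified classes. Consequently every lift to $H^1(K,M)$ of an element of $\Sha^1_C(B)$ is unramified on $C$. By (\ref{local}) at $c_0$, we can also make the lift vanish over $K_{c_0}$ by subtracting an element of $\delta(B(k)\otimes\Q/\Z)$. So it suffices to show that
$$H:=\{\xi\in H^1(K,M):\ \xi\text{ is unramified on $C$ and vanishes over }K_{c_0}\}$$
has finite image in $H^1(K,B)$.

The group $\Delta=\Gal(\ov K|K\bar k)$ acts trivially on $M$, whence an exact sequence
$$0\to H^1(k,M)\to H^1(K,M)\to\Hom_{\Gamma_k}(\Delta^{\rm ab},M).$$
The inflation map $H^1(k,M)\to H^1(K_{c_0},M)$ is injective, so $H$ embeds in the last group. The inertia subgroup of $\Delta^{\rm ab}$ at each of the finitely many points of $X\setminus C$ is a quotient of the $\Gamma_k$-module $\Ta\G$. By Lemma \ref{tate} for $\G$, the classes unramified on all of $X$ therefore form a subgroup $H_0$ of finite index in $H$.

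Let $\iota\colon X\to J$ be the map to the Jacobian with $\iota(c_0)=0$. Pulling back the coverings $n\colon J\to J$ along $\iota$ identifies $\pi_1^{\rm ab}(X_{\bar k})$ with $\Ta J$ (\cite{milne}, \S 9), so that $H_0\subset\Hom_{\Gamma_k}(\Ta J,M)$. For $f\in\Hom_k(J,A)$, view $f\iota$ as a point of $B(K)$. The class $\delta(f\iota\otimes\frac1n)$ lies in $H_0$ by (\ref{local}), and by construction it corresponds to $f_n$. These classes vanish in $H^1(K,B)$, and by Lemma \ref{tate} for $J$ they form a subgroup of finite index in $H_0$.
\end{proof}

The other two lemmas concern an exact sequence of smooth commutative group schemes
\begin{equation}\label{ext}
0\to T\to G\to B\to0,\qquad T\text{ a torus},\quad B\text{ proper}.
\end{equation}
Suppose first that the base is a principal ideal domain $S$ with fraction field $E$, and that $T$ is split with cocharacter group $\Lambda$. Then $G(S)\to B(S)$ is onto because $\Pic S=0$, and $B(S)=B(E)$ by properness. Hence $G(E)=T(E)+G(S)$ and $T(E)\cap G(S)=T(S)$, that is,
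\begin{equation}\label{div}
G(E)/G(S)\cong T(E)/T(S)=\Lambda\otimes(E^*/S^*)=\bigoplus_w\Lambda,
\end{equation}
where $w$ runs through the maximal ideals of $S$.

\begin{lem}\label{integral}
Let $R$ be a Dedekind domain with fraction field $F$, and $R'$ its integral closure in a finite Galois extension $F'|F$ with group $\Gamma$. Given a sequence (\ref{ext}) over $R$, assume that $R'$ is principal and splits $T$. If $\alpha\in H^1(\Gamma,G(F'))$ vanishes over the completion $F_v$ for each maximal ideal $v$ of $R$, then $\alpha$ comes from $H^1(\Gamma,G(R'))$.
\end{lem}

\begin{proof}
Formula (\ref{div}) for $R'$ and for its completions $R'_w$ shows that the natural maps induce an isomorphism of $\Gamma$-modules $G(F')/G(R')\cong\bigoplus_wG(F'_w)/G(R'_w)$. Choose one $w$ above each $v$, with decomposition group $\Gamma_w$. Shapiro's lemma gives an exact sequence
\begin{equation}\label{residue}
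H^1(\Gamma,G(R'))\to H^1(\Gamma,G(F'))\to\bigoplus_vH^1(\Gamma_w,G(F'_w)/G(R'_w)).
\end{equation}
The $v$-component of the second map factors through $H^1(\Gamma_w,G(F'_w))\subset H^1(F_v,G)$, where $\alpha$ vanishes.
\end{proof}

\begin{lem}\label{laurent}
For a sequence (\ref{ext}) over a field $F$, the map $H^1(F,G)\to H^1(F((t)),G)$ is injective.
\end{lem}

\begin{proof}
A given class lies in $H^1(\Gamma,G(F'))$ for some finite Galois extension $F'|F$ with group $\Gamma$ that splits $T$. By (\ref{div}) there is a decomposition of $\Gamma$-modules
$$G(F'((t)))=G(F'[[t]])\oplus\{\lambda(t):\lambda\in\Lambda\}.$$
Setting $t=0$ in the first summand shows that $G(F')$ is a direct summand of $G(F'((t)))$. So $H^1(\Gamma,G(F'))$ injects into $H^1(\Gamma,G(F'((t))))\subset H^1(F((t)),G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Chevalley's theorem provides a subgroup $T\times U\subset G$ with proper quotient, where $T$ is a torus and $U$ a vector group. Since $H^1(K,U)=0$, the group $\Sha^1_C(G)$ injects into $\Sha^1_C(G/U)$. We may thus assume that $G$ sits in a sequence (\ref{ext}) over $k$.

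Take a finite Galois extension $k'|k$, with group $\Gamma$, such that $T$ splits over $k'$ and $C'=C\times_kk'$ satisfies the hypotheses of Lemma \ref{proper}. Put $K'=Kk'$. By Hilbert's Theorem 90, $\Sha^1_{C'}(G)$ injects into the finite group $\Sha^1_{C'}(B)$. Therefore
$$\Sha_0:=\Sha^1_C(G)\cap H^1(\Gamma,G(K'))$$
has finite index in $\Sha^1_C(G)$.

The group $\Pic C'$ is finitely generated by the Mordell--Weil theorem. Removing finitely many points from $C$, we obtain an affine open $\Spec R\subset C$ for which $R'=R\otimes_kk'$ is principal. By Lemma \ref{integral}, $\Sha_0$ lies in the image of $H^1(\Gamma,G(R'))$. Since (\ref{ext}) is exact on $k'$-points and on $R'$-points, we have an exact sequence
$$0\to\Lambda\otimes(R'^*/k'^*)\to G(R')/G(k')\to B(K')/B(k')\to0 .$$
The left term is finitely generated, as a unit of $R'$ is determined up to a constant by its orders at the finitely many points at infinity. So is the right term, by the Mordell--Weil theorem over $K'$. Hence $H^1(\Gamma,G(k'))\to H^1(\Gamma,G(R'))$ has finite cokernel, and a subgroup of finite index in $\Sha_0$ comes from $H^1(\Gamma,G(k'))$. By Lemma \ref{laurent} this subgroup is contained in the image of
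$$W:=\Ker\Big(H^1(\Gamma,G(k'))\to\prod_cH^1(k(c),G)\Big),$$
where $c$ runs through all closed points of $C$. It remains to see that $W$ is finite. In case (b) it is zero.

In case (a), put $O=\mathcal O_k[1/N]$ and $O'=\mathcal O_{k'}[1/N]$. For $N$ sufficiently divisible, $O'$ is principal and (\ref{ext}) extends to a sequence of the same kind over $O$, with $T$ split over $O'$. By Weil's bound and Hensel's lemma, we may also assume that $C$ has a point over the henselization $k_v^h$ for each maximal ideal $v$ of $O$. As $k_v^h$ is algebraic over $k$, such a point gives a $k$-embedding $k(c)\to k_v$ for some closed point $c\in C$. Thus the elements of $W$ vanish over all these $k_v$, and by Lemma \ref{integral} they come from $H^1(\Gamma,G(O'))$. This group is finite because $G(O')$ is an extension of $B(k')$ by $\Lambda\otimes O'^*$, and these are finitely generated by the theorems of Mordell--Weil and Dirichlet.
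\end{proof}

\section{Remarks and complements}

Assumptions (a) and (b) entered the proof only after the group $W$ was introduced, so Theorem \ref{general} will follow if $W$ is always finite. Over a general $k$ the curve $C$ may lack points over infinitely many completions. The next lemma supplies a substitute.

\begin{lem}\label{point}
Let $Y$ be a smooth geometrically integral curve over a field $\kappa$ finitely generated over its prime field, and $\kappa'|\kappa$ a finite separable extension. There is a closed point $y\in Y$ such that $\kappa(y)|\kappa$ is separable and $\kappa(y)\otimes_\kappa\kappa'$ is a field.
\end{lem}

\begin{proof}
If $\kappa$ is finite, Weil's bound gives closed points of every sufficiently large prime degree. Otherwise $\kappa$ is Hilbertian (\cite{lang}, Chapter 9). After shrinking $Y$, choose a finite \'etale map $Y\to V$ with $V$ open in $\mathbf A^1_\kappa$. The cover $Y\times_\kappa\kappa'\to V$ is connected, so its fibre over some rational point is connected. The fibre of $Y$ over that point is the required $y$.
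\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Keep $k'$, $\Gamma$ and $W$ as above. Let $O$ be a normal finitely generated $\Z$-algebra with fraction field $k$, and $O'$ its integral closure in $k'$. By Roquette's theorems, the unit group and the divisor class group of any normal domain of finite type over $\Z$ are finitely generated (\cite{lang}, Chapter 2, \S 7; see also \cite{kahn}). The group $B(k')$ is finitely generated too. After inverting a nonzero element of $O$ we may therefore assume that:
\begin{itemize}
\item $O'$ is factorial and \'etale over $O$;
\item (\ref{ext}) extends over $O$, with $T$ split over $O'$ and $B(O')=B(k')$;
\item $C$ extends to a smooth $O$-curve $\mathcal C$ with geometrically integral fibres.
\end{itemize}
The derivations of (\ref{div}) and (\ref{residue}) then apply to $O'$, with primes of height one in place of maximal ideals. They yield an exact sequence
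$$H^1(\Gamma,G(O'))\to H^1(\Gamma,G(k'))\xrightarrow{(\partial_v)}\bigoplus_vH^1(\Gamma_w,\Lambda).$$
The first term is finite since $G(O')$ is finitely generated, so we need only check that $\partial_v(W)=0$ for each $v$.

Let $\kappa\subset\kappa'$ be the residue fields of $v$ and $w$, and choose $y\in\mathcal C\times_O\kappa$ as in Lemma \ref{point}. Let $E$ be the unramified extension of $k_v^h$ with residue field $\kappa(y)$. Hensel's lemma gives $C(E)\neq\emptyset$. As $E$ is algebraic over $k$, it contains some $k(c)$, and so $W$ vanishes over $E$. By the choice of $y$, the algebra $E'=E\otimes_{k_v^h}(k')_w^h$ is a field, Galois over $E$ with group $\Gamma_w$ and unramified over $(k')_w^h$. In view of (\ref{div}), the map $G(k')\to\Lambda$ at $w$ therefore factors as
$$G(k')\to G(E')\to G(E')/G(\mathcal O_{E'})\cong\Lambda,$$
compatibly with the action of $\Gamma_w$. Thus $\partial_v$ factors through $H^1(\Gamma_w,G(E'))\subset H^1(E,G)$ and kills $W$.
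\end{proof}

\begin{rema}
The theorems of Faltings and Zarhin are used only in Lemma \ref{tate}, for the pair $(J,A)$. When $G$ is affine we have $A=0$, and the proofs of Theorems \ref{main} and \ref{general} do not depend on them.
\end{rema}

\end{document}
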